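# Badly approximable points in conformal limit sets and radial Julia sets: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Fishman, Simmons and Urbański proved that badly approximable vectors have full Hausdorff dimension in the limit set of an irreducible conformal iterated function system, and in the radial Julia set of an irreducible meromorphic function. We derive both theorems from one elementary Cantor set construction. It uses no friendly or regular measures, no thermodynamic formalism, and no approximation by irreducible subsystems. It also shows that the open set condition is unnecessary, even for infinite alphabets.

## 1. Introduction

### 1.1. The theorems

We write $\dim$ for Hausdorff dimension. A point $x\in\mathbb R^d$ is *badly approximable*, written $x\in\mathrm{BA}_d$, if there is $c>0$ such that
$$\|x-p/q\|\ge c\,q^{-1-1/d}\qquad\text{for all }p\in\mathbb Z^d,\ q\in\mathbb N .$$
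Hyperplanes are affine. A *conformal embedding* is an injective $C^1$ map $h$ whose derivative at each point $x$ is a positive number $|h'(x)|$ times an orthogonal matrix.

Let $X\subset\mathbb R^d$ be compact and connected with nonempty interior, and let $W\supset X$ be open and connected. A *conformal iterated function system* (IFS) is a finite or countable family of conformal embeddings $\phi_e:W\to W$ with $\phi_e(X)\subset X$ and a common Lipschitz constant $\lambda<1$. When $d=1$ one also requires constants $C,\alpha>0$ such that
$$\big||\phi_e'(x)|-|\phi_e'(y)|\big|\le C\,\Big(\inf_X|\phi_e'|\Big)\,|x-y|^\alpha\qquad\text{for all }e\text{ and all }x,y\in X. \tag{1}$$
The *limit set* consists of the points $\bigcap_k\phi_{e_1}\circ\dots\circ\phi_{e_k}(X)$. The IFS is *irreducible* if its limit set lies in no real-analytic submanifold, connected or not, of dimension less than $d$.

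**Theorem A.** *If $J$ is the limit set of an irreducible conformal IFS on $\mathbb R^d$, then $\dim(\mathrm{BA}_d\cap J)=\dim J$.*

Now let $f$ be a rational function of degree at least two, or a transcendental meromorphic function on $\mathbb C$. Let $J_f\subset\widehat{\mathbb C}$ be its Julia set. A point $z\in J_f$ belongs to the *radial Julia set* $J_{\rm r}$ if there is $\delta>0$ such that, for infinitely many $n$, the map $f^n$ has a holomorphic inverse branch on the spherical disc $B(f^n(z),\delta)$ sending $f^n(z)$ to $z$. The function $f$ is *irreducible* if no nonempty relatively open subset of $J_f$ lies in a real-analytic curve.

**Theorem B.** *If $f$ is irreducible, then $\dim(\mathrm{BA}_2\cap J_{\rm r})=\dim J_{\rm r}$.*

These are the two main theorems of Das, Fishman, Simmons and Urbański [4], where Theorem A is proved under the open set condition.

### 1.2. Previous proofs

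The proof in [4] combines three groups of results.

1. The Hausdorff measure on the limit set of a finite irreducible IFS with the open set condition is Ahlfors regular (Mauldin–Urbański [12]) and absolutely friendly (Urbański [16]).
2. The set $\mathrm{BA}_d$ has full dimension in the support of such a measure (Kleinbock–Weiss [10], Kristensen–Thorn–Velani [11]).
3. There are finite subsystems that are both irreducible and of almost full dimension. For an IFS this uses Bowen's formula for infinite systems [12] and a classification of reducible systems. For Julia sets it uses that classification and a modification of Rempe's construction of hyperbolic sets [14].

The most economical alternative I know uses games. By Fishman [7] and Broderick–Fishman–Kleinbock–Reich–Weiss [3], if $Y$ is closed and hyperplane diffuse, then $\dim(\mathrm{BA}_d\cap Y)$ is at least the lower Assouad dimension of $Y$; see [5, §2]. One must still produce diffuse subsets whose lower Assouad dimension is almost full. Huang, Li, Wang and Yuan [8] did this for finite systems, and so removed the open set condition in that case.

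### 1.3. What is new

Both routes look for one subsystem that is simultaneously large and irreducible. We obtain these two properties from different elements of the full semigroup, and use those elements alternately.

- Compactness shows that any hyperplane can be avoided at the cost of shrinking by a fixed factor $\varepsilon$.
- The definition of Hausdorff dimension supplies $r^{-s}$ separated pieces of size $r$, for any $s$ below the dimension and arbitrarily small $r$.

Since $\varepsilon$ does not depend on $r$, the cost of avoidance vanishes as $r\to0$. This replaces all of items 1–3, and it treats finite systems, infinite systems, overlaps and Julia sets alike. I have not found Theorem A for infinite overlapping systems in the literature. Beyond elementary analysis, we use only classical function theory and the basic properties of Julia sets listed in §4.

The individual devices have precedents. Alternating forced and free moves goes back to Schmidt [15], and on fractals to Fishman [7]. Blow-up arguments related to Step 1 below occur in [3, 4]. Step 2 is in the spirit of Falconer [6], Bishop–Jones [2] and Rempe [14]. Step 3 is the simplex lemma of Davenport and Schmidt (see [11]). The sets $R(D)$ in §4 are adapted from [14]. We prove everything we need from these sources.

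## 2. The construction

Let $X\subset\mathbb R^d$ be any compact set with at least two points, and let $G$ be a semigroup of injective maps $X\to X$. Call the sets $g(X)$, for $g\in G$, *cylinders*, and put $|g|=\operatorname{diam}g(X)$. Define two sets:

- $\Lambda$ is the set of points that lie in cylinders of arbitrarily small diameter.
- $\Pi\subset\Lambda$ is the set of points $\bigcap_k u_1\cdots u_k(X)$, where $u_j\in G$ and $|u_1\cdots u_k|\to0$.

Fix $x_0\in X$, and rescale each $g\in G$ to $\hat g=(g-g(x_0))/|g|$. Our hypotheses are bounded distortion and non-flatness.

**(BD)** There is $K\ge1$ such that for all $g\in G$ and $x,y\in X$,
$$K^{-1}|g|\,\|x-y\|\le\|g(x)-g(y)\|\le K|g|\,\|x-y\| .$$

**(NF)** No uniform limit of a sequence $\hat g_n$, with $g_n\in G$, maps $\Lambda$ into a hyperplane.

**Proposition.** *If (BD) and (NF) hold, then $\dim(\mathrm{BA}_d\cap\Pi)=\dim\Lambda$.*

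*Proof.* We may assume $\dim\Lambda>0$. Fix $0<s<\dim\Lambda$. It suffices to show that $\dim(\mathrm{BA}_d\cap\Pi)\ge s$. By (BD),
$$K^{-1}|g||u|\le|gu|\le K|g||u|\qquad(g,u\in G). \tag{2}$$

**Step 1: avoiding a hyperplane.** *There is $\varepsilon\in(0,1)$ such that, for every $g\in G$ and every hyperplane $L$, some $a\in G$ satisfies*
$$|ga|\ge\varepsilon|g|\qquad\text{and}\qquad\operatorname{dist}(ga(X),L)\ge\varepsilon|g|. \tag{3}$$

Otherwise, let $(g_n,L_n)$ be a counterexample for $\varepsilon=1/n$, and put $\hat L_n=(L_n-g_n(x_0))/|g_n|$. Fix any $a\in G$. By (2), the first inequality in (3) holds once $n\ge K/|a|$. So the second must fail:
$$\operatorname{dist}\big(\hat g_n(a(X)),\hat L_n\big)<1/n\qquad\text{for all large }n. \tag{4}$$
The maps $\hat g_n$ are $K$-Lipschitz and take values in the closed unit ball. By (4), the hyperplanes $\hat L_n$ stay at bounded distance from $0$. Passing to a subsequence, $\hat g_n$ converges uniformly to a map $h$, and $\hat L_n$ converges to a hyperplane $L$.

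Since (4) holds for every $a$, the closed set $h^{-1}(L)$ meets every cylinder. It therefore contains $\Lambda$, contradicting (NF).

**Step 2: many separated cylinders.** *There are arbitrarily small $r>0$ for which one can find $b_0,\dots,b_{N-1}\in G$, with $N\ge r^{-s}$, such that*
$$r/2<|b_i|\le r,\qquad\operatorname{dist}(b_i(X),b_j(X))\ge r\quad(i\ne j). \tag{5}$$

For $r=2^{-n}$, take a maximal family satisfying (5). Its cardinality $N_n$ is finite because $X$ is bounded. By maximality, every cylinder with diameter in $(r/2,r]$ lies in the $2r$-neighbourhood of some $b_i(X)$. These neighbourhoods have diameter at most $5r$, and each point of $\Lambda$ lies in one of them for infinitely many $n$.

If $N_n<2^{ns}$ for all large $n$, then $\sum_nN_n(5\cdot2^{-n})^t<\infty$ for every $t>s$. This gives $\dim\Lambda\le s$, a contradiction.

**Step 3: nearby rationals lie in a hyperplane.** *For each $g\in G$ there is a hyperplane $L(g)$ containing every $p/q$ with*
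$$\operatorname{dist}(p/q,g(X))\le|g|\qquad\text{and}\qquad4|g|\le q^{-1-1/d}.$$

Otherwise some $d+1$ such points $p_i/q_i$ are affinely independent. Their mutual distances are at most $3|g|$, and the integer matrix with rows $(q_i,p_i)$ has nonzero determinant. Hence
$$(4|g|)^d\le\frac1{q_0\cdots q_d}\le\left|\det\left(\frac{p_i}{q_i}-\frac{p_0}{q_0}\right)_{i=1}^d\right|\le(3|g|)^d,$$
which is absurd.

**Step 4: alternating the two moves.** Take $r$ and $b_0,\dots,b_{N-1}$ from Step 2 with $Kr\le\varepsilon/4$, and put $\theta=\varepsilon r/(2K)$. For each $g\in G$, fix an element $a$ satisfying (3) with $L=L(g)$, and write $g^*=ga$.

Fix $g_0\in G$. Given digits $\omega_0,\omega_1,\ldots\in\{0,\dots,N-1\}$, define
$$g_{k+1}=g_k^*\,b_{\omega_k}.$$
Then $g_{k+1}(X)\subset g_k^*(X)\subset g_k(X)$. By (2), (3) and (5),
$$\theta|g_k|\le|g_{k+1}|\le\tfrac\varepsilon4|g_k|. \tag{6}$$
So the cylinders $g_k(X)$ shrink to a point $x_\omega\in\Pi$.

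*Each $x_\omega$ is badly approximable.* Given $p/q$, let $k\ge0$ be the least index with $4|g_k|\le q^{-1-1/d}$. By Step 3, either $p/q$ is farther than $|g_k|$ from $g_k(X)$, or it lies on $L(g_k)$. Since $x_\omega\in g_k^*(X)$, in both cases
$$\|x_\omega-p/q\|\ge\varepsilon|g_k|\ge\varepsilon\min\{|g_0|,\theta/4\}\,q^{-1-1/d}.$$
The last inequality is clear if $k=0$. If $k>0$, it follows from (6) and the minimality of $k$.

*The points $x_\omega$ form a large set.* Suppose $\omega$ and $\omega'$ first differ at index $k$. They give the same map $g_k^*$, so (BD) and (5) yield
$$\|x_\omega-x_{\omega'}\|\ge K^{-1}|g_k^*|\,r\ge\theta|g_k|\ge\theta^{k+1}|g_0|.$$
The real numbers with base-$N$ digits $\omega$ and $\omega'$ differ by at most $N^{-k}$. Thus
$$x_\omega\longmapsto\sum_{j\ge0}\omega_jN^{-j-1}$$
is a well-defined map onto $[0,1]$, and it is Hölder with exponent $\tau=\log N/\log(1/\theta)$. Such a map multiplies dimension by at most $1/\tau$. Therefore
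$$\dim(\mathrm{BA}_d\cap\Pi)\ge\tau\ge\frac{s\log(1/r)}{\log(1/r)+\log(2K/\varepsilon)}.$$
Neither $K$ nor $\varepsilon$ depends on $r$. Letting $r\to0$ completes the proof. ∎

## 3. Conformal maps and the proof of Theorem A

Let $d\ge2$, and let $W\subset\mathbb R^d$ be a connected open set containing $x_0$. We use the following classical fact.

> Conformal embeddings $h:W\to\mathbb R^d$ are real-analytic. Those with $h(x_0)=0$ and $|h'(x_0)|=1$ form a compact set $\mathcal C$, for locally uniform convergence of maps and their first derivatives.

For $d=2$ the maps are holomorphic or antiholomorphic. Koebe's distortion theorem, applied along chains of discs, bounds their derivatives locally uniformly. The theorems of Montel and Hurwitz then give compactness.

For $d\ge3$ the maps are Möbius by Liouville's theorem [9], so
$$h(x_0+y)=A\,\frac{y-\|y\|^2v}{1-2v\cdot y+\|v\|^2\|y\|^2}.$$
Here $A$ is orthogonal, and either $v=0$ or the pole $x_0+v/\|v\|^2$ lies outside $W$. These pairs $(A,v)$ form a compact set.

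**Lemma.** *In the setting of §2, let $d\ge2$. Suppose that every $g\in G$ extends to a conformal embedding of a fixed connected open set $W\supset X$, and that $\overline\Lambda$ lies in no real-analytic hypersurface. Then (BD) and (NF) hold.*

*Proof.* Extend the quotient $\|h(x)-h(y)\|/\|x-y\|$ to the diagonal $x=y$ by the value $|h'(x)|$. By conformality and injectivity, this is a continuous positive function on the compact space $\mathcal C\times X\times X$. So the members of $\mathcal C$ are uniformly bi-Lipschitz on $X$.

Each $\hat g$ is the restriction of $h/\operatorname{diam}h(X)$ for some $h\in\mathcal C$, and (BD) follows. By compactness, every uniform limit of maps $\hat g$ has the same form, so it extends to a conformal embedding $H$ of $W$. If $H(\Lambda)$ lay in a hyperplane $L$, then $\overline\Lambda$ would lie in the real-analytic hypersurface $H^{-1}(L)$. This proves (NF). ∎

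**Proof of Theorem A.** Let $G$ be the semigroup generated by the maps $\phi_e$. Then $J=\Pi\subset\Lambda$, so by the Proposition it suffices to check (BD) and (NF). For $d\ge2$ the Lemma does this.

For $d=1$, the set $X$ is an interval. By (1), each $\log|\phi_e'|$ is $\alpha$-Hölder on $X$ with constant $C$. The chain rule gives
$$\big|\log|g'(x)|-\log|g'(y)|\big|\le C\sum_{j\ge0}(\lambda^j\operatorname{diam}X)^\alpha<\infty$$
for all $g\in G$ and $x,y\in X$. The mean value theorem now gives (BD). By (BD), every uniform limit of maps $\hat g$ is injective. Irreducibility implies that $J$ has at least two points, so (NF) holds. ∎

## 4. Proof of Theorem B

We use three standard facts about $J_f$; see [1, 13].

- It is closed, infinite and completely invariant.
- It is the closure of the set of repelling periodic points.
- With at most two exceptions, each of its points has a backward orbit that is dense in it.

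Discs in this section are small spherical discs, and $2D$ is the disc concentric with $D$ of twice the radius. A *branch of order $n\ge1$* on a disc $U$ is a holomorphic map $g:U\to\widehat{\mathbb C}$ with $f^n\circ g=\mathrm{id}$. Branches are injective. There are only countably many on $U$, because a branch is determined by its order and its value at the centre.

Let $R(D)$ be the set of $z\in J_f$ for which there are branches $g_k$ on $2D$, of orders $n_k\to\infty$, such that
$$z\in g_k(D)\qquad\text{and}\qquad\operatorname{diam}_{\rm sph}g_k(2D)\to0.$$

**(a) The sets $R(D)$ cover $J_{\rm r}$ as $D$ runs through a countable basis of discs.**

Let $z\in J_{\rm r}$. Among the times in the definition of $J_{\rm r}$, choose $n_k\to\infty$ such that $f^{n_k}(z)$ converges to a point $w$. For large $k$, the corresponding branches $g_k$ are defined on a fixed disc $U$ about $w$.

There are infinitely many periodic cycles, so we may shrink $U$ until it misses three of them. The maps $g_k$ then omit these cycles. By Montel's theorem we may assume that $g_k\to g$ locally uniformly, and then $g(w)=z$.

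Suppose $g$ is nonconstant. By Rouché's theorem, some neighbourhood $V$ of $z$ lies in $g_k(U)$ for all large $k$. The maps $f^{n_k}:V\to U$ then form a normal family. This is impossible, since $V$ contains a repelling periodic point, where their spherical derivatives tend to infinity.

Hence $g\equiv z$. It follows that $z\in R(D)$ for any basis disc $D$ with $w\in D$ and $\overline{2D}\subset U$.

**(b) Choosing one disc.**

We may assume $\dim J_{\rm r}>0$. Fix $0<s<\dim J_{\rm r}$. By (a), some $R=R(D)$ has $\dim R>s$. We claim that
$$\dim(R\cap D)>s\qquad\text{and}\qquad\overline R=J_f. \tag{7}$$

Replacing $g_k$ by $f\circ g_k$ shows that $f(R)\subset R$. So every $z\in R$ is the image, under a branch on $2D$, of a point $f^{n_k}(z)\in R\cap D$. There are countably many such branches, each Lipschitz on $D$. This proves the first assertion.

Next, if $f^m(y)\in R$ and $y$ is not a critical point of $f^m$, then $y\in R$. To see this, compose the $g_k$, for large $k$, with the local inverse of $f^m$ that sends $f^m(y)$ to $y$. The iterates of $f$ have only countably many critical values, whereas $R$ is uncountable. So $R$ contains the whole backward orbit of a non-exceptional point, which proves the second assertion.

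**(c) Applying the Proposition.**

Since $R$ contains a finite point, there is a branch $\psi$ on $2D$ whose image omits $\infty$. We use it to move into the plane. Put
$$W=\psi(2D),\qquad X=\psi(\overline D),$$
$$G=\{\psi g\psi^{-1}:\ g\text{ is a branch on }2D\text{ with }g(2D)\subset D\}.$$
Then $G$ is a semigroup of conformal embeddings of $W$ that map $X$ into $X$.

If $z\in R\cap D$, then $g_k(2D)\subset D$ for large $k$. Hence $\psi(R\cap D)\subset\Lambda$. By (7) and complete invariance,
$$\dim\Lambda>s\qquad\text{and}\qquad\overline\Lambda\supset\psi(J_f\cap D)=J_f\cap\psi(D).$$
The last set is nonempty and relatively open in $J_f$. By irreducibility, $\overline\Lambda$ lies in no real-analytic hypersurface. The Lemma and the Proposition give $\dim(\mathrm{BA}_2\cap\Pi)>s$.

It remains to check that $\Pi\subset J_{\rm r}$. A point $x\in\Pi$ is the intersection of shrinking sets $\psi u_1\cdots u_k(\overline D)$, where each $\psi u_1\cdots u_k$ is a branch on $2D$ of some order $m_k>k$. These sets all meet $J_f$, so $x\in J_f$. The $k$-th branch sends $f^{m_k}(x)\in\overline D$ to $x$. Thus $x\in J_{\rm r}$, with $\delta$ equal to the radius of $D$.

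Letting $s\to\dim J_{\rm r}$ proves Theorem B. ∎

## 5. Hyperplane absolute winning sets

It is remarked in [4] that both theorems remain true for any hyperplane absolute winning set $S$ in place of $\mathrm{BA}_d$. Our construction gives this too.

Recall the game from [3], with parameter $0<\beta<1/3$. Bob chooses a closed ball $B_k$ of radius $\rho_k$. Alice removes the points within some distance at most $\beta\rho_k$ of a hyperplane $L_k$. Bob must choose $B_{k+1}$ inside what remains of $B_k$, with $\rho_{k+1}\ge\beta\rho_k$. The set $S$ is *hyperplane absolute winning* if, for every such $\beta$, Alice can force $S\cap\bigcap_kB_k\ne\varnothing$.

Omit Step 3. In Step 4, fix a winning strategy for $\beta=\theta$, noting that $\theta\le\varepsilon/8$. Let Bob play $B_k=\overline B(g_k(x_0),2|g_k|)$, and define $g_k^*$ using Alice's reply $L_k$ in place of $L(g_k)$.

The ball $B_{k+1}$ is centred in $g_k^*(X)$. By (6), its radius lies between $\theta\rho_k$ and $\varepsilon|g_k|/2$. So it is contained in $B_k$, and by (3) its distance from $L_k$ is at least $\varepsilon|g_k|/2>\theta\rho_k$. Bob's moves are therefore legal, and $x_\omega\in S$.

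The map $g_k^*$ still depends only on $\omega_0,\dots,\omega_{k-1}$, so the dimension estimate is unchanged. Hence the Proposition and Theorems A and B hold for $S$.
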